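\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=3cm]{geometry}
\newcommand{\IC}{\mathbb C}\newcommand{\ID}{\mathbb D}\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}\newcommand{\IN}{\mathbb N}\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}\newcommand{\ph}{\varphi}\newcommand{\cE}{\mathcal E}
\newcommand{\cc}{\mathsf c}\newcommand{\fv}{\mathfrak v}\newcommand{\fu}{\mathfrak u}
\newcommand{\fd}{\mathfrak d}\newcommand{\tr}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{The exact Wasserstein rate in the Circular Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $p$-Wasserstein distance between the empirical spectral distribution of a non-Hermitian random matrix and the circular law is of exact order $n^{-1/2}$ for every $1\le p<\infty$. The entries are independent with finite moments, and are either real or complex with $\IE X_{ij}^2=0$. For i.i.d.\ entries, the distance multiplied by $\sqrt n$ converges to a universal constant, the transport cost of the infinite Ginibre process.
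\end{abstract}
\maketitle

\section{Introduction}

Moving $n$ points in the plane onto a bounded density costs at least a multiple of their spacing $n^{-1/2}$. Independent points exceed this bound by a factor $\sqrt{\log n}$, as Ajtai, Koml\'os and Tusn\'ady \cite{AKT} discovered; the constant for the quadratic cost was found by Ambrosio, Stra and Trevisan \cite{AST}. Eigenvalues repel each other and are expected to lose no such factor. We prove this for matrices with general independent entries.

Let $X$ be an $n\times n$ random matrix, let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A=X/\sqrt n$, and put $\mu_n=\frac1n\sum_j\delta_{\lambda_j}$. We distinguish two classes.
\begin{enumerate}[(i)]
\item $X$ has \emph{independent entries} if the $X_{ij}$ are independent, have independent real and imaginary parts, and satisfy $\IE X_{ij}=0$, $\IE|X_{ij}|^2=1$ and $\sup_{n,i,j}\IE|X_{ij}|^k<\infty$ for all $k$.
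\item $X$ is \emph{standard} if, in addition, $X$ is real or $\IE X_{ij}^2=0$ for all $i,j$.
\end{enumerate}
Thus (ii) consists of the usual real and complex symmetry classes. The entries may be discrete and need not be identically distributed. By the Circular Law \cite{TV}, $\mu_n$ approaches the uniform distribution $\mu_\infty$ on the unit disk $\ID$. For measures of equal finite mass let
\[
W_p(\mu,\nu)=\inf_\gamma\big\|x-y\big\|_{L^p(\gamma)},\qquad 1\le p\le\infty,
\]
where $\gamma$ ranges over the couplings of $\mu$ and $\nu$.

After first bounds by Meckes and Meckes \cite{MM} and by O'Rourke and Williams \cite{OW}, Jalowy \cite{J} proved that in class (i), with overwhelming probability,
\begin{equation}\label{eq:old}
W_p(\mu_n,\mu_\infty)\le n^{-\frac1{2p}+\eps},\qquad p\in\{1\}\cup[2,\infty).
\end{equation}
He also showed that $W_p(\mu_n,\mu_\infty)\ge1/(3\sqrt n)$ always holds, and that $\IE W_1\le4/\sqrt n$ for large complex Ginibre matrices. He conjectured that $n^{-1/2}$ is the correct order for all $p$. Our first result confirms this for every standard matrix.

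\begin{thm}\label{thm:rate}
Let $X$ be standard. For all $1\le p,k<\infty$ there is a constant $C$, depending only on $p$, $k$ and the moment bounds of the entries, such that for all $n$
\[
\IE\big(W_p(\mu_n,\mu_\infty)^k\big)\le Cn^{-k/2}.
\]
In particular $\IP\big(W_p(\mu_n,\mu_\infty)>t/\sqrt n\big)\le Ct^{-k}$ for all $t>0$.
\end{thm}

Compared with \eqref{eq:old}, both the exponent $1/p$ and the factor $n^\eps$ have disappeared. The theorem fails for $p=\infty$, because the spectral radius of a Ginibre matrix exceeds $1$ by about $\sqrt{\log n/(4n)}$, see \cite{Ri}.

As far as we know, the exact order was previously available only for Gaussian and related determinantal models, or under a hypothesis of hyperuniformity. Prod'homme \cite{Pr} treated $W_2$ for Ginibre matrices, and Garc\'ia-Arias \cite{GA} studied random normal matrices. Transport bounds for hyperuniform processes appear in \cite{BDG,HL,LY}; the first of these covers the infinite Ginibre process for all $p$. For general i.i.d.\ entries, hyperuniformity was recently proved by Cipolloni, Erd\H os and Kolupaiev \cite{CEK}. Their bounds concern domains of diameter $n^{-\alpha}$, $\alpha<1/2$, and contain a factor $n^\eps$. Theorem \ref{thm:rate} requires an estimate on the scale $n^{-1/2}$ without that factor.

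Our second result identifies the constant. The infinite Ginibre process is the determinantal process with kernel $\pi^{-1}\exp(x\bar y-|x|^2/2-|y|^2/2)$. It is stationary, ergodic and invariant under $x\mapsto-x$. Let $\xi$ be $\pi$ times its counting measure, so that $\xi$ has unit intensity. A \emph{stationary coupling} is a random measure $\gamma$ on $\IC^2$ whose law is invariant under diagonal shifts, whose first marginal has the law of $\xi$, and whose second marginal is Lebesgue measure. In the spirit of Huesmann and Sturm \cite{HS}, set
\[
\cc_p^p=\inf_\gamma\ \IE\int_{\IC\times[0,1]^2}|x-y|^p\,d\gamma(x,y).
\]
Write $\xi_{n,a}=\pi\sum_j\delta_{\sqrt n(\lambda_j-a)}$. \emph{Bulk universality} is the statement
\begin{equation}\label{eq:U}
\xi_{n,a}\to\xi\quad\text{vaguely in distribution, for almost every }a\in\ID.
\end{equation}
It holds for standard matrices with i.i.d.\ entries of a fixed law. Indeed, for such matrices and non-real $a\in\ID$ all rescaled correlation functions converge vaguely to those of the Ginibre process, and the latter determine its law. This is due to Maltsev and Osman \cite{MO} in the complex case, and to Dubova and Yang \cite{DY} and Osman \cite{Os} in the real case.

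\begin{thm}\label{thm:limit}
Let $X$ be standard with i.i.d.\ entries of a fixed law, or more generally standard and satisfying \eqref{eq:U}. For every $1\le p<\infty$ we have $1/3\le\cc_p<\infty$ and
\[
\sqrt n\,W_p(\mu_n,\mu_\infty)\longrightarrow\cc_p\qquad\text{in }L^k(\IP)\text{ for all }k<\infty.
\]
\end{thm}

Hence a matrix of random signs and a complex Ginibre matrix have asymptotically the same transport cost. We do not have a closed formula for $\cc_p$.

Complex entries whose real and imaginary parts have different variances are allowed in \eqref{eq:old} but are not standard. For them we cannot remove $n^\eps$, but we obtain the correct exponent for all $p$, including $p=\infty$.

\begin{thm}\label{thm:gen}
Let $X$ have independent entries. For all $\eps,Q>0$ and $n$ large enough,
\[
\IP\big(W_\infty(\mu_n,\mu_\infty)\le n^{-1/2+\eps}\big)\ge1-n^{-Q}.
\]
\end{thm}

This is the easiest of the three results. Its mechanism, that a small potential forces a short transport, is close to that of Sodin and Tsirelson \cite{ST}.

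We write $B_r=B_r(0)$, $\fint$ for an average, $p'=p/(p-1)$ and $\tr M=\frac1n\operatorname{Tr}M$. An event has overwhelming probability (w.o.p.) if it fails with probability $O(n^{-Q})$ for every $Q$. The notation $Z\prec a$ means that $|Z|\le n^\eps a$ w.o.p.\ for every $\eps>0$. If the moments of $Z/a$ grow at most polynomially in $n$, as they do whenever we use this, it follows that $\IE|Z/a|^q\le n^\eps$ for large $n$. Constants in $\lesssim$ may depend on exponents and on the moment bounds, but never on the scale parameter $L$ introduced below. The size $n$ is always large in terms of all fixed parameters, including $L$.

Section \ref{sec:gen} reduces transport to the gradient of the logarithmic potential and proves Theorem \ref{thm:gen}. Section \ref{sec:rate} contains the main estimate and proves Theorem \ref{thm:rate}. Theorem \ref{thm:limit} is proved in Section \ref{sec:limit}.

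\section{The proof of Theorem \ref{thm:gen}}\label{sec:gen}

As in \cite{J}, we use potentials on the whole plane. Put $u_\nu=2\log|\cdot|\star\nu$, so that $\Delta u_\nu=4\pi\nu$. With $Y=Y_z=A-z$, the potential of $\mu_n$ is $u_n(z)=\frac1n\log\det Y^*Y$. The potential $u_\infty$ of $\mu_\infty$ equals $|z|^2-1$ on $\ID$ and $2\log|z|$ outside. For $\eta>0$ let
\[
R=(Y^*Y+\eta^2)^{-1},\qquad \tilde R=(YY^*+\eta^2)^{-1},\qquad v=\eta\tr R=\eta\tr{\tilde R},
\]
\[
H=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad
G=(H-\ii\eta)^{-1}=\begin{pmatrix}\ii\eta\tilde R&YR\\RY^*&\ii\eta R\end{pmatrix}.
\]
Subscripts $z,w$ indicate the spectral point when needed. Let $\fv=\fv(z,\eta)$ be the positive solution of $(\fv+\eta)^2=1-|z|^2+\eta/\fv$. The following facts are known.

\begin{prop}\label{prop:known}
Let $X$ have independent entries and fix $\eps>0$.
\begin{enumerate}[(a)]
\item $u_n(z)-u_\infty(z)\prec1/n$, uniformly in $|z|\le4$.
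\item $\max_j|\lambda_j|\le1+n^{-1/2+\eps}$ w.o.p.
\item $\max_{a,b}|G_{ab}|\prec1$ and $v-\fv\prec(n\eta)^{-1}$, uniformly for $1-|z|^2\ge n^{-1/4}$ and\\ $n^{-1+\eps}(1-|z|^2)^{-1/2}\le\eta\le n$.
\item $\IP(s_{\min}(Y_z)\le t/n)\lesssim t+e^{-ct^2n}$ for $|z|\le1$ and $0\le t<1$, with some $c>0$.
\end{enumerate}
\end{prop}

Part (a) is from \cite{GJ} and is recalled in \cite[proof of Proposition 8]{J}. Part (b) is the upper bound on the spectral radius in \cite[Section 2]{AEK21}, which needs no density assumption. Part (c) is contained in the local laws of \cite[Section 5]{AEK18} and \cite[Section 5]{AEK21}. Part (d), on the least singular value, is \cite[Theorem 1.1]{JS}; the anti-concentration assumed there follows from the bound on the fourth moments.

Since $\int_{B_4}|u_n|^q\lesssim(1+\log_+\|A\|)^q$, part (a) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:pot}
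\IE\fint_B|u_n-u_\infty|^q\le n^{-q+\eps}
\end{equation}
for every ball $B\subset B_4$ of radius at least $n^{-1/2}$. Fix a radial probability density $\ph$, supported in $B_1$, whose square root is smooth. Put $\ph_r=r^{-2}\ph(\cdot/r)$ and define the smoothed field
\[
\cE_r=\nabla(u_n-u_\infty)\star\ph_r.
\]
Moving the gradient onto $\ph_r$, we get from \eqref{eq:pot}
\begin{equation}\label{eq:rough}
\IE|\cE_r(z)|^q\le n^\eps(nr)^{-q},\qquad |z|\le3,\quad n^{-1/2}\le r\le1.
\end{equation}

The next inequality is due to Peyre \cite{Pe} for $p=2$ and to Ledoux \cite{Le} in general. We recall the short argument.

\begin{lem}\label{lem:PL}
Let $1\le p<\infty$. Let $\nu_0,\nu_1$ be measures on a ball $B$ with equal mass and bounded densities, and assume that the density of $\nu_0$ is at least $a>0$. Then $W_p(\nu_0,\nu_1)\le p\,a^{-1/p'}N$, where $N$ is the supremum of $\int\chi\,d(\nu_1-\nu_0)$ over Lipschitz $\chi$ with $\|\nabla\chi\|_{L^{p'}(B)}\le1$.
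\end{lem}

\begin{proof}
For $p=1$ this is Kantorovich duality. For $p>1$ and Lipschitz $f$, the Hopf--Lax functions $f_t(x)=\inf_{y\in B}\{f(y)+|x-y|^p/(pt^{p-1})\}$ satisfy $\partial_tf_t\le-|\nabla f_t|^{p'}/p'$ almost everywhere. Put $s=1-(1-t)^p$ and $\nu_t=(1-s)\nu_0+s\nu_1$. By Young's inequality,
\[
\frac d{dt}\int f_t\,d\nu_t\le s'N\|\nabla f_t\|_{p'}-\frac{a(1-s)}{p'}\|\nabla f_t\|_{p'}^{p'}\le\frac1p\,p^pa^{1-p}N^p.
\]
Integrate over $t\in[0,1]$ and use $\frac1pW_p^p=\sup_f\big(\int f_1\,d\nu_1-\int f\,d\nu_0\big)$.
\end{proof}

The measures we need are not supported in $\ID$, where $\mu_\infty$ is bounded below. Folding a thin annulus into the disk resolves this.

\begin{lem}\label{lem:transport}
Let $1<p<\infty$ and $0<\delta\le1/4$. Every probability measure $\nu$ on $B_{1+\delta}$ with bounded density satisfies
\[
W_p(\nu,\mu_\infty)\lesssim N+\delta^{1+1/p},\qquad N=\|\nabla(u_\nu-u_\infty)\|_{L^p(B_2)}.
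\]
\end{lem}

\begin{proof}
Let $\chi$ be Lipschitz on $B_{1+\delta}$. After subtracting its mean, extend it to $W_0^{1,p'}(B_2)$, with constants independent of $\delta$. Integration by parts gives
\begin{equation}\label{eq:dual}
\Big|\int\chi\,d(\nu-\mu_\infty)\Big|\lesssim N\|\nabla\chi\|_{L^{p'}(B_{1+\delta})}.
\end{equation}
Let $\Pi:B_{1+\delta}\to\ID$ be the radial map which is the identity on $B_{1-\delta}$ and is affine in the radius on the remaining annulus. It is bi-Lipschitz with absolute constants. Apply \eqref{eq:dual} to a radial cutoff rising from $0$ at radius $1-2\delta$ to $1$ at radius $1-\delta$. This yields $\nu(B_{1-\delta}^c)\lesssim\delta+\delta^{-1/p}N$, and so by Young's inequality
\[
W_p(\nu,\Pi_\#\nu)\le\delta\,\nu(B_{1-\delta}^c)^{1/p}\lesssim\delta^{1+1/p}+\delta^{1-1/p^2}N^{1/p}\lesssim\delta^{1+1/p}+N.
\]
Next let $\|\nabla\chi\|_{L^{p'}(\ID)}\le1$ and write
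\[
\int\chi\,d(\Pi_\#\nu-\mu_\infty)=\int\chi\circ\Pi\,d(\nu-\mu_\infty)+\int(\chi\circ\Pi-\chi)\,d\mu_\infty.
\]
The first term is $O(N)$ by \eqref{eq:dual}. Integrating along radii bounds the second by a multiple of $\delta\int_{\ID\setminus B_{1-\delta}}|\nabla\chi|\lesssim\delta^{1+1/p}$. Lemma \ref{lem:PL} concludes the proof.
\end{proof}

\begin{cor}\label{cor:smooth}
Let $X$ have independent entries. Fix $1<p<\infty$ and $L\ge1$, put $r=L/\sqrt n$, and let $\alpha$ be a radial probability measure on $B_{2r}$, possibly $\delta_0$. Then $W_p(\mu_\infty\star\alpha,\mu_\infty)=o(n^{-1/2})$, and w.o.p.
\[
W_p(\mu_n\star\ph_r\star\alpha,\mu_\infty)\lesssim\|\cE_r\|_{L^p(B_3)}+n^{-\frac12-\frac1{4p}}.
\]
\end{cor}

\begin{proof}
By Proposition \ref{prop:known}(b) we may apply Lemma \ref{lem:transport} with $\delta=n^{-1/2+1/(4p+4)}$. For $\nu=\mu_n\star\ph_r\star\alpha$,
\[
\nabla(u_\nu-u_\infty)=\cE_r\star\alpha+\big(\nabla u_\infty\star\ph_r\star\alpha-\nabla u_\infty\big).
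\]
The field $\nabla u_\infty$ is Lipschitz, and it is harmonic off the unit circle. Hence the bracket is $O(r)$ and vanishes at distance more than $3r$ from the circle. Its $L^p$ norm is therefore $O(\delta^{1+1/p})$. The same argument applies to $\mu_\infty\star\alpha$.
\end{proof}

All these distances are at most $C(1+\|A\|)$, so the exceptional event is negligible in every moment.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Take $r=n^{-1/2}$. Since $W_p(\mu_n,\mu_n\star\ph_r)\le r$, Corollary \ref{cor:smooth}, \eqref{eq:rough} and Markov's inequality give $W_p(\mu_n,\mu_\infty)\prec n^{-1/2}$ for each finite $p$. Let $\nu$ be the projection of $\mu_n$ onto $\overline\ID$. Then $W_\infty(\mu_n,\nu)\prec n^{-1/2}$ by Proposition \ref{prop:known}(b). By Bouchitt\'e, Jimenez and Rajesh \cite{BJR}, every probability measure $\nu$ on $\overline\ID$ satisfies $W_\infty(\nu,\mu_\infty)^{p+2}\le C_pW_p(\nu,\mu_\infty)^p$ for $p>1$. It remains to choose $p$ large.
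\end{proof}

\section{The proof of Theorem \ref{thm:rate}}\label{sec:rate}

From now on $X$ is standard. We put $\sigma=\IE X_{ij}^2\in\{0,1\}$. The main estimate of this paper removes $n^\eps$ from \eqref{eq:rough} on the scale of the eigenvalue spacing.

\begin{prop}\label{prop:main}
For each $q\in\IN$ there is $C_q$ such that, for every fixed $L\ge1$ and $r=L/\sqrt n$,
\[
\limsup_{n\to\infty}\ \IE\int_{B_3}|\sqrt n\,\cE_r|^{2q}\le C_qL^{-1/4}.
\]
\end{prop}

Theorem \ref{thm:rate} follows from the case $L=1$. Choose $2q\ge\max(p,k)$, use $W_p\le W_{2q}$, and apply Corollary \ref{cor:smooth} together with $W_p(\mu_n,\mu_n\star\ph_r)\le r$. The decay in $L$ is needed only for Theorem \ref{thm:limit}.

\subsubsection*{Idea of the proof}
We regularize the potential at a value of $\eta$ close to $1/n$. There $v$ is random to leading order, and the local law gives no useful approximation. Nevertheless, integration by parts in the matrix entries gives an equation of the form $v\cdot(\text{field})=\text{fluctuation}$, and we can divide by the random $v$. The second order terms of this equation involve two resolvents, but they obey deterministic inequalities (Lemma \ref{lem:trace}). The third order terms only require bounded moments of single resolvent entries (Lemma \ref{lem:moments}).

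Several ingredients have predecessors. The integration by parts is the cumulant expansion of \cite{KKP}. Lemma \ref{lem:moments} adapts the loop equation argument of \cite{BMP} and a descent in $\eta$ as in \cite{CMS}. That off-diagonal blocks of $G$ fluctuate less than diagonal ones was shown for $\eta\gg1/n$ in \cite{CEHS}.

\subsubsection*{Deterministic preparations}
Let $\partial,\bar\partial$ be the Wirtinger derivatives in $z$. Define $u=\frac1n\log\det(Y^*Y+\eta^2)$. Direct differentiation gives
\[
\partial_\eta u=2v,\qquad g:=\bar\partial u=-\tr{YR},\qquad \rho:=\partial g=\eta^2\tr{\tilde RR}\ge0.
\]
For $z\in\ID$ put $D=\bar\partial(u-u_\infty)=g-z$, so that $\partial D=\rho-1$.

\begin{lem}\label{lem:trace}
For every matrix $A$, all $z\ne w$ and $k\in\{1,2\}$,
\[
\eta^{2k-1}|\tr{R_zY_wR_w^k}|\le\frac{v_z+\sqrt{v_zv_w}}{|z-w|},\qquad |\tr{YR^3}|\le\eta^{-7/2}\sqrt{\rho v}.
\]
\end{lem}

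\begin{proof}
Since $Y_z^*-Y_w^*=\bar w-\bar z$,
\[
(\bar w-\bar z)\tr{R_zY_wR_w^k}=\tr{R_zY_z^*\,Y_wR_w^k}-\tr{R_z\,Y_w^*Y_wR_w^k}.
\]
Recall that $0\le Y^*YR\le1$ and $0\le\eta^2R\le1$. By Cauchy--Schwarz the first trace is at most $\eta^{2-2k}\tr{R_z}^{1/2}\tr{R_w}^{1/2}$ in modulus, and the second is at most $\eta^{2-2k}\tr{R_z}$. For the other inequality, $YR^{1/2}=\tilde R^{1/2}Y$ gives
\[
|\tr{YR^3}|=|\tr{R^{1/2}\tilde R^{1/2}\,YR^2}|\le\tr{R\tilde R}^{1/2}\tr{R^3}^{1/2}\le\frac{\sqrt\rho}\eta\Big(\frac v{\eta^5}\Big)^{1/2}.\qedhere
\]
\end{proof}

For $i,j\le n$ write $i'=n+i$ and $S=\{i,j,i',j'\}$, and define
\[
\Gamma_{ij}=\|G_{SS}\|,\qquad \theta_{ij}=\eta|R_{ji}|+|(YR)_{ij}|+\eta^2|(YR^2)_{ij}|.
\]
Computing Hilbert--Schmidt norms, we find
\begin{equation}\label{eq:ward}
\frac1{n^2}\sum_{i,j}\theta_{ij}^2\lesssim\frac v{n\eta}.
\end{equation}
The identity $GG^*=\operatorname{Im}G/\eta$ implies $\|(G^2)_{SS}\|\le\Gamma_{ij}/\eta$. As $\partial_\eta G=\ii G^2$, it follows that for $t\ge1$
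\begin{equation}\label{eq:mono}
\Gamma_{ij}(\eta)\le t\,\Gamma_{ij}(t\eta),\qquad t^{-1}v(t\eta)\le v(\eta)\le t\,v(t\eta);
\end{equation}
the bounds on $v$ are immediate from its definition.

Let $\partial_{ij},\bar\partial_{ij}$ be the Wirtinger derivatives in $A_{ij}$, and let $\nabla^k$ denote any $k$ of them, with $i,j$ fixed. We regard all quantities as functions of a complex matrix, even if $X$ is real. Then
\begin{equation}\label{eq:der}
\begin{gathered}
\partial_{ij}G_{ab}=-G_{ai}G_{j'b},\qquad\bar\partial_{ij}G_{ab}=-G_{aj'}G_{ib},\\
\bar\partial_{ij}u=\tfrac1n(YR)_{ij},\qquad\bar\partial_{ij}v=-\tfrac\eta n(YR^2)_{ij}.
\end{gathered}
\end{equation}
Iterating, and using $v=\operatorname{Tr}G/(2n\ii)$ with the bound on $(G^2)_{SS}$, we get for $1\le k\le3$ and $a,b\in S$
\begin{equation}\label{eq:derbounds}
|\nabla^kG_{ab}|\lesssim\Gamma_{ij}^{k+1},\qquad n|\nabla^ku|+n\eta|\nabla^kv|\lesssim\Gamma_{ij}^k,\qquad n|\nabla u|+n\eta|\nabla v|\lesssim\theta_{ij}.
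\end{equation}
Finally put $\fd_{ij}=\bar\partial_{ij}+\sigma\partial_{ij}$, and let $A^t$ be $A$ with $A_{ij}$ replaced by $tA_{ij}$. Taylor expansion at $A^0$ shows that for smooth $\Psi$
\begin{equation}\label{eq:stein}
\Big|\IE(A_{ij}\Psi)-\frac1n\IE(\fd_{ij}\Psi)\Big|\lesssim n^{-3/2}\,\IE\Big((1+|X_{ij}|^3)\sup_{0\le t\le1}|\nabla^2\Psi(A^t)|\Big).
\end{equation}

\subsubsection*{Bounds for one resolvent}
Set $\tau=1/100$. Call $z_0$ \emph{good} if $m^2:=1-|z_0|^2\ge n^{-2\tau}$ and $|\operatorname{Im}z_0|\ge n^{-\tau}$. Fix a good point and put
\[
B=B_r(z_0),\qquad 2B=B_{2r}(z_0),\qquad I=\big[(nm)^{-1},\,n^{-1+2\tau}\big],\qquad\zeta=n\eta(v-m).
\]
All estimates below are uniform in $z_0$, $i$, $j$ and $\eta\in I$. We begin with bounds that still lose $n^\eps$.

\begin{lem}\label{lem:apriori}
For $\eta\in I$,
\[
\sup_{z\in2B}\Big(\Gamma_{ij}+|\zeta|+\frac mv+\frac{|u-u_\infty|}{\eta m}\Big)\prec1,\qquad\fint_B|D|^2\prec n^{-1+4\tau}.
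\]
The first bound also holds for $A^t$, simultaneously for all $0\le t\le1$.
\end{lem}

\begin{proof}
The functions $G$, $v$, $u$ are Lipschitz in $z$ and $\eta$ with constants polynomial in $n$, so a net argument reduces the claims to fixed parameters. The equation for $\fv$ shows that $|\fv-m|\lesssim r/m+\eta/m^2\le n^{-1/3}$ for $z\in2B$ and $\eta\le n^{-1/2}$. Apply Proposition \ref{prop:known}(c) at $n^\eps\eta$ and descend by \eqref{eq:mono}. This gives $\Gamma_{ij}+v/m+m/v\prec1$ on $I$. Consequently $v-\fv\prec(n\eta)^{-1}$ holds down to $\eta=(nm)^{-1}$, and $\zeta\prec1$.

The function $\fu=\log((\fv+\eta)^2+|z|^2)-\fv^2$ satisfies $\partial_\eta\fu=2\fv$ and equals $u_\infty$ at $\eta=0$. At $\eta=n$ we have $u-\fu\prec n^{-2}$. Integrating $v-\fv$ from $\eta$ to $n$ gives $u-\fu\prec1/n$. Since $0\le\fu-u_\infty\le4\eta m$, we obtain $u-u_\infty\prec\eta m$.

By the Schur complement formula, passing to $A^t$ changes $(G_{SS})^{-1}$ by $O(|A_{ij}|)\prec n^{-1/2}$. Hence $\Gamma_{ij}$ at most doubles, w.o.p. By \eqref{eq:derbounds}, the changes of $nu$, $\zeta$ and $v/m$ are then $\prec n^{-1/2}$.

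Finally let $\delta=\sup_{2B}|u-u_\infty|$ and $f=u-u_\infty+\delta$. On $2B$ we have $0\le f\le2\delta$ and $\Delta f\ge-4$. Testing the last inequality with $\chi^2f$, for a cutoff $\chi$ between $B$ and $2B$, gives $\fint_B|\nabla f|^2\lesssim\delta+\delta^2/r^2\prec n^{-1+4\tau}$.
\end{proof}

Let $\mathbf P$, $\mathbf E$ and $\|\cdot\|_q$ refer to the joint law of $X$ and an independent uniform point $z\in B$. Put $K=\sqrt L$.

\begin{lem}\label{lem:moments}
For every $q\ge1$ we have $\|\zeta\|_q+\|v/m\|_q\lesssim1$ for $\eta\in I$. Moreover $\|m/v\|_q+\|\Gamma_{ij}\|_q\lesssim1$ for $\eta=K/(nm)$.
\end{lem}

\begin{proof}
Let $q\in\IN$. Apply \eqref{eq:stein} to $\Psi=G_{j'i}\zeta^{2q-1}$, sum over $i,j$ and divide by $n$. On one side we obtain $\zeta^{2q-1}$ times
\[
\tr{ARY^*}=1-|z|^2-\eta v-z\bar D.
\]
On the other side, $\bar\partial_{ij}G_{j'i}=\eta^2R_{jj}\tilde R_{ii}$ produces $v^2\zeta^{2q-1}$. The remaining derivatives contain $G_{j'i}^2$ or $G_{j'i}\nabla\zeta$, both of which are $O(\theta_{ij}^2)$. By Lemma \ref{lem:apriori}, the error in \eqref{eq:stein} and the terms $\eta v$, $z\bar D$ and $|z|^2-|z_0|^2$ contribute at most $n^{-1/3}$ after averaging over $z$. With \eqref{eq:ward} we arrive at
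\[
\big|\mathbf E\big((m^2-v^2)\zeta^{2q-1}\big)\big|\lesssim\frac1{n\eta}\mathbf E\big(v(|\zeta|^{2q-1}+\zeta^{2q-2})\big)+n^{-1/3}.
\]
Multiplying by $n\eta/m\le n^{3\tau}$ gives
\[
\mathbf E\big((1+\tfrac vm)\zeta^{2q}\big)\lesssim\mathbf E\big(\tfrac vm(|\zeta|^{2q-1}+\zeta^{2q-2})\big)+1.
\]
By Young's inequality, $\mathbf E\zeta^{2q}\lesssim1+\mathbf E(v/m)$. Since $v/m\le1+|\zeta|$, the first claim follows.

Next we show that for $\eta\in I$ and every $q$
\begin{equation}\label{eq:tail}
\mathbf P(v<m/2)+\mathbf P(\Gamma_{ij}>2)\lesssim(n\eta m)^{-q}.
\end{equation}
The event $v<m/2$ forces $|\zeta|>n\eta m/2$, which settles the first term. For the second, let $G^\circ$ be the resolvent of $H_{S^cS^c}$ at $\ii\eta$, and put $v^\circ=\operatorname{Tr}G^\circ/(2n\ii)$. Interlacing gives $|v^\circ-v|\lesssim(n\eta)^{-1}$. By the Schur complement formula,
\[
(G_{SS})^{-1}=H_{SS}-\ii\eta-H_{SS^c}G^\circ H_{S^cS}.
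\]
The rows of $H_{SS^c}$ consist of disjoint sets of entries of $A$, or their conjugates, and are independent of $G^\circ$. Given $G^\circ$, the product $H_{SS^c}G^\circ H_{S^cS}$ therefore has mean $\ii v^\circ$ times the identity. By the standard moment inequality for quadratic and bilinear forms, its conditional fluctuation in $L^q$ is at most a multiple of $n^{-1}\|G^\circ\|_{HS}=(2v^\circ/(n\eta))^{1/2}$. Together with the first claim, this yields
\[
\Big\|(G_{SS})^{-1}+\begin{pmatrix}\ii m&z_0\\\bar z_0&\ii m\end{pmatrix}\Big\|_q\lesssim(n\eta)^{-1/2},
\]
where each block is a multiple of the identity. The block matrix is unitary, because $m^2+|z_0|^2=1$. So $\Gamma_{ij}\le2$ whenever the error has norm at most $1/2$, and Markov's inequality proves \eqref{eq:tail}.

Now let $\eta=K/(nm)$. For $1\le t\le n^{\tau/2}$ we have $t\eta\in I$, so \eqref{eq:mono} and \eqref{eq:tail} give $\mathbf P(m/v>2t)+\mathbf P(\Gamma_{ij}>2t)\lesssim t^{-q}$. Larger $t$ are covered by Lemma \ref{lem:apriori} and the crude bounds $\Gamma_{ij}\le1/\eta$ and $1/v\le(\|Y\|^2+\eta^2)/\eta$.
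\end{proof}

\subsubsection*{The regularized field}
From here on $\eta=K/(nm)$. Define
\[
h_0=\ph_r(\cdot-z_0),\qquad h_1=r\,\partial h_0,\qquad F_k=\sqrt n\int h_kD\quad(k=0,1).
\]
Both test functions are supported in $B$ and satisfy $|h_k|\lesssim r^{-1}\sqrt{h_0}\lesssim r^{-2}$ and $|\nabla_zh_k|\lesssim r^{-3}$. We carry $F_1$ along because it controls $\rho$: since $\partial D=\rho-1$,
\begin{equation}\label{eq:self}
\int h_0\rho=1-F_1/L.
\end{equation}

\begin{lem}\label{lem:field}
For every $q\in\IN$ we have $\IE|F_0|^{2q}\lesssim K^{-1/2}$.
\end{lem}

\begin{proof}
Fix $k\in\{0,1\}$ and write $h=h_k$, $F=F_k$ and $\Phi=\bar F^qF^{q-1}$. Integration by parts gives $F=-\sqrt n\int\bar\partial h\,(u-u_\infty)$. Hence $F\prec1$ by Lemma \ref{lem:apriori}, also for $A^t$, and \eqref{eq:derbounds} implies
\begin{equation}\label{eq:derF}
|\nabla F|\lesssim\fint_B\theta_{ij},\qquad|\nabla^lF|\lesssim\fint_B\Gamma_{ij}^l\quad(1\le l\le3).
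\end{equation}
For $z\in B$ put $\Psi_{ij}=\eta R_{ji}\Phi/v$. Since $\eta\tr{AR}=zv-\eta g$,
\[
\frac1n\sum_{i,j}A_{ij}\Psi_{ij}=\Big(z-\frac{\eta g}v\Big)\Phi.
\]
On the other hand $\bar\partial_{ij}R_{ji}=-R_{jj}(YR)_{ii}$ and $\partial_{ij}R_{ji}=-\overline{(YR)_{ij}}R_{ji}$. For real $A$ we have $\overline{(Y_zR_z^l)_{ij}}=(Y_{\bar z}R_{\bar z}^l)_{ij}$ and $v_{\bar z}=v_z$. So \eqref{eq:der} gives
\[
\frac1{n^2}\sum_{i,j}\fd_{ij}\Psi_{ij}=(g+T_1+T_2)\Phi+T_3,
\]
where
\begin{gather*}
T_1=\frac{\eta^2\tr{YR^3}}{n^2v^2},\qquad
T_2=\sigma\Big(\frac{\eta^2\tr{R_zY_{\bar z}R_{\bar z}^2}}{n^2v^2}-\frac{\eta\tr{R_zY_{\bar z}R_{\bar z}}}{nv}\Big),\\
T_3=\frac\eta{n^2v}\sum_{i,j}R_{ji}\,\fd_{ij}\Phi.
\end{gather*}
Let $T_4=\frac1n\sum_{i,j}\IE(A_{ij}\Psi_{ij}-\frac1n\fd_{ij}\Psi_{ij})$ be the accumulated error in \eqref{eq:stein}. As $D=g-z$, we obtain the exact identity
\begin{equation}\label{eq:identity}
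\IE|F|^{2q}=\sqrt n\int h\,\IE(D\Phi)=-\sqrt n\int h\,\Big[\IE\Big(\Big(\frac{\eta g}v+T_1+T_2\Big)\Phi+T_3\Big)+T_4\Big].
\end{equation}
We estimate its parts in terms of $x_k=(\IE|F_k|^{2q})^{1/2q}$.

\smallskip\noindent\emph{The parts $\eta g/v$ and $T_2$.}
We have $g\prec1$, so $\eta g/v\prec n^{-1+2\tau}$. By Lemma \ref{lem:trace},
\[
|T_2|\le\frac1{n|\operatorname{Im}z|}\Big(1+\frac1{n\eta v}\Big)\prec n^{-1+\tau}.
\]
Both contribute $o(1)$ to \eqref{eq:identity}.

\smallskip\noindent\emph{The part $T_1$.}
Lemma \ref{lem:trace} gives $\sqrt n|T_1|\le\sqrt\rho\,(n\eta v)^{-3/2}=K^{-3/2}\sqrt\rho\,(m/v)^{3/2}$. By Cauchy--Schwarz, $|h|\lesssim r^{-1}\sqrt{h_0}$ and \eqref{eq:self},
\[
\sqrt n\int|hT_1|\lesssim K^{-3/2}(1+|F_1|)^{1/2}\Big(\fint_B(m/v)^3\Big)^{1/2}.
\]
By H\"older's inequality and Lemma \ref{lem:moments}, the contribution is $\lesssim K^{-3/2}(1+x_1)^{1/2}x_k^{2q-1}$.

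\smallskip\noindent\emph{The part $T_3$.}
By \eqref{eq:der},
\[
\fd_{ij}F=-n^{-1/2}\int\bar\partial h(w)\,(Y_wR_w+\sigma Y_{\bar w}R_{\bar w})_{ij}\,dw,
\]
and the same holds for $\bar F$ with $\bar\partial h$ conjugated. Summation against $R_{ji}(z)$ produces the traces in Lemma \ref{lem:trace}. The ball $B$ does not meet the real axis, so $|z-\bar w|\ge|z-w|$. Therefore
\[
\sqrt n\int|hT_3|\lesssim\frac{|F|^{2q-2}}{nr}\fint_B\fint_B\frac{1+\sqrt{v_w/v_z}}{|z-w|}
\lesssim\frac{|F|^{2q-2}}{nr^2}\Big(\fint_B\fint_B\big(1+\tfrac{v_w}{v_z}\big)^3\Big)^{1/3},
\]
by H\"older's inequality with exponents $3/2$ and $3$. By Lemma \ref{lem:moments}, the contribution is $\lesssim L^{-2}x_k^{2q-2}$.

\smallskip\noindent\emph{The part $T_4$.}
Lemma \ref{lem:apriori}, \eqref{eq:derbounds} and \eqref{eq:derF} give $\sup_t|\nabla^3\Psi_{ij}(A^t)|\prec1/m$. We may thus replace $A^t$ by $A$ in \eqref{eq:stein}, at the price of an error $\prec|A_{ij}|/m$ in the second derivative. This gives
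\[
\sqrt n|T_4|\lesssim\frac1{n^2}\sum_{i,j}\IE\big((1+|X_{ij}|^3)|\nabla^2\Psi_{ij}|\big)+o(1).
\]
We claim that every term in the Leibniz expansion of $\nabla^2(\eta R_{ji}\cdot v^{-1}\cdot\Phi)$ contains a factor $\theta$. There are three cases for the first factor $\eta R_{ji}=-\ii G_{j'i'}$.
\begin{itemize}
\item If it is not differentiated, it is at most $\theta_{ij}$.
\item If it is differentiated once, the other derivative produces $\nabla v$, $\nabla F$ or $\nabla\bar F$. These are bounded through $\theta_{ij}$ by \eqref{eq:derbounds} and \eqref{eq:derF}.
\item If it is differentiated twice, we get products $G_{j'a}G_{bc}G_{di'}$ with $(a,b),(c,d)\in\{(i,j'),(j',i)\}$. Each contains one of $G_{j'i}$, $G_{ij'}$, $G_{j'i'}$, and so is at most $\theta_{ij}\Gamma_{ij}^2$.
\end{itemize}
Recall that $(n\eta)^{-1}\le m$, and put $\Xi_{ij}=1+|X_{ij}|+m/v+\Gamma_{ij}+\fint_B\Gamma_{ij}^2$. For an absolute exponent $C$ we conclude that
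\[
(1+|X_{ij}|^3)|\nabla^2\Psi_{ij}|\lesssim\Xi_{ij}^C\ \frac{\theta_{ij}+\fint_B\theta_{ij}}m\ (1+|F|)^{2q-1}.
\]
By \eqref{eq:ward}, the average of $\theta_{ij}^2/m^2$ over $i,j$ is $\lesssim K^{-1}v/m$. By Lemma \ref{lem:moments}, all moments of $\Xi_{ij}$ and $v/m$ are bounded. Apply Cauchy--Schwarz in $(i,j,z)$ and then H\"older's inequality. The contribution of $T_4$ is $\lesssim K^{-1/2}(1+x_k)^{2q-1}$.

\smallskip
Inserting these bounds into \eqref{eq:identity} gives
\[
x_k^{2q}\lesssim K^{-1/2}(1+x_1)^{1/2}(1+x_k)^{2q-1},\qquad k=0,1.
\]
The case $k=1$ shows that $x_1\lesssim1$. The case $k=0$ then shows first that $x_0\lesssim1$, and then that $x_0^{2q}\lesssim K^{-1/2}$.
\end{proof}

\subsubsection*{Removing the regularization}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $z_0$ be good. In terms of the singular values $s_l$ of $Y$, put $\Lambda=n(u-u_n)=\sum_l\log(1+\eta^2/s_l^2)$. Integration by parts gives
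\[
\tfrac12\sqrt n\,|\cE_r(z_0)|=\Big|F_0+n^{-1/2}\int\bar\partial h_0\,\Lambda\Big|\lesssim|F_0|+\frac1L\fint_B\Lambda.
\]
The inequality $\log(1+x)\le\frac x{1+x}(1+\log(1+x))$ for $x\ge0$ implies
\[
\Lambda\le n\eta v\big(1+\log(1+\eta^2/s_{\min}^2)\big),\qquad\text{where}\quad n\eta v=K\frac vm,\quad\frac\eta{s_{\min}}=\frac Km\cdot\frac1{ns_{\min}}.
\]
By Proposition \ref{prop:known}(d), all moments of $\log_+(1/(ns_{\min}))$ are bounded on the event $s_{\min}\ge n^{-5/4}$. The complement has probability $O(n^{-1/4})$. It is negligible by Cauchy--Schwarz, because $\|\Lambda\|_{4q}\le n^\eps$ by \eqref{eq:pot} and Lemma \ref{lem:apriori}. Hence $\|\Lambda\|_{2q}\lesssim K\log(2K/m)$. With Lemma \ref{lem:field} and $K=\sqrt L$ we obtain
\[
\IE|\sqrt n\,\cE_r(z_0)|^{2q}\lesssim L^{-1/4}\log^{2q}(2/m).
\]
The right side is integrable over $z_0\in\ID$.

Next let $1+n^{-\tau}\le|z_0|\le3$ and $s=n^{-\tau}/2$. By Proposition \ref{prop:known}(b), $u_n-u_\infty$ is w.o.p.\ harmonic in $B_s(z_0)$, and then $\cE_r(z_0)=\cE_s(z_0)$. By \eqref{eq:rough}, these points contribute $o(1)$. The remaining points of $B_3$ have area $O(n^{-\tau})$, so they also contribute $o(1)$ by \eqref{eq:rough}.
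\end{proof}

\section{The proof of Theorem \ref{thm:limit}}\label{sec:limit}

Put $Z_n=n^{p/2}W_p(\mu_n,\mu_\infty)^p$. The lower bound on $Z_n$ is a compactness argument. For the upper bound we glue local transports, and Proposition \ref{prop:main} pays for the imbalance on larger scales.

\begin{lem}\label{lem:lower}
If $\limsup_n\IP(Z_n\le\kappa)>0$, then $\cc_p^p\le\kappa$.
\end{lem}

\begin{proof}
Pass to a subsequence with $\IP(Z_n\le\kappa)\ge\delta>0$, and condition on this event. Choose $a\sim\mu_\infty$ independently. Let $\gamma_n$ be $\pi n$ times the image of an optimal coupling of $\mu_n$ and $\mu_\infty$ under $(x,y)\mapsto\sqrt n(x-a,y-a)$. Its marginals are $\xi_{n,a}$ and Lebesgue measure on $B_{\sqrt n}(-\sqrt na)$. For every Borel set $U$, averaging over $a$ gives $\IE\gamma_n(U\times\IC)\le|U|$ and
\[
\IE\int_{U\times\IC}|x-y|^pd\gamma_n\le\kappa|U|,\qquad\IE\int_{\IC\times U}|x-y|^pd\gamma_n\le\kappa|U|.
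\]
Thus a subsequence converges vaguely in law to some $\gamma$, whose cost is at most $\kappa$. Pairs with $|x-y|>M$ and one coordinate in $U$ have expected mass at most $2\kappa|U|M^{-p}$, so the marginals converge as well. The second marginal of $\gamma$ is therefore Lebesgue measure.

A shift of $a$ by $O(n^{-1/2})$ changes its law by $o(1)$ in total variation, so $\gamma$ is stationary. By \eqref{eq:U}, the law of its first marginal is at most $\delta^{-1}$ times the law of $\xi$. A stationary law that is absolutely continuous with respect to an ergodic one coincides with it. Hence $\gamma$ is a stationary coupling.
\end{proof}

Together with Theorem \ref{thm:rate}, this shows that $\cc_p<\infty$. Let $\psi_L$ be the uniform probability density on $B_{2L}$. For $0<\delta<1$ and a locally finite measure $\omega$, define the local cost
\[
J(\omega)=W_p\big(\ph_L\omega+\delta\psi_L,\ \omega(\ph_L)\ph_L+\delta\psi_L\big)^p.
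\]
It is vaguely continuous, and $J(\omega)\le(2L)^p\omega(\ph_L)$. The background $\delta\psi_L$ makes Lemma \ref{lem:PL} applicable.

\begin{lem}\label{lem:local}
For fixed $\delta$ we have $\limsup_{L\to\infty}\IE J(\xi)\le\cc_p^p$.
\end{lem}

\begin{proof}
Let $\gamma$ be a stationary coupling of finite cost, with first marginal $\xi$. In the coordinates $y$ and $w=x-y$, stationarity gives $\IE\gamma=dy\,\vartheta(dw)$ for a probability measure $\vartheta$, and the cost is $\int|w|^pd\vartheta$. Reflecting $\gamma$ through the origin with probability $1/2$ makes $\vartheta$ symmetric. Replacing $\gamma$ by $\IE(\gamma\mid\xi)$ then leaves $\vartheta$ unchanged and makes $\gamma$ ergodic.

Write $\gamma=dy\,k_y(dw)$ and $b(y)=\int w\,k_y(dw)$. The field $b\star\ph_1$ is stationary, ergodic, centred and in $L^p(\IP)$. By the mean ergodic theorem, $b_L=b\star\ph_1\star\ph_{\sqrt L}$ satisfies $\IE|b_L(0)|^p\to0$.

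Transport $\ph_L\xi$ by the plan $\ph_L(x)\gamma$, except that the mass with $|x-y|>L$ is spread according to $\ph_L$ instead. The expected cost is at most
\[
\int\big(|w|^p+(2L)^p\mathbf 1_{|w|>L}\big)d\vartheta\longrightarrow\int|w|^pd\vartheta.
\]
The resulting measure $\nu_L$ lives on $B_{2L}$. Up to a multiple of $\ph_L$, its density is $\int_{|w|\le L}\ph_L(y+w)\,k_y(dw)$. It remains to show that
\[
d_L=W_p\big(\nu_L+\delta\psi_L,\ \xi(\ph_L)\ph_L+\delta\psi_L\big)\to0\qquad\text{in }L^p(\IP).
\]
Rescale to $B_2$ and apply Lemma \ref{lem:PL}, normalizing the test functions by $\int\chi\ph=0$. This gives
\[
d_L\le C_\delta\sup_\chi\int_{B_2}\chi f_L,\qquad f_L(y)=L\int\big(\ph(y+w/L)\mathbf 1_{|w|\le L}-\ph(y)\big)k_{Ly}(dw).
\]
By the Poincar\'e inequality, the test functions $\chi$ are bounded in $W^{1,p'}(B_2)$. By Taylor's formula and Jensen's inequality,
\[
\IE\|f_L-\nabla\ph\cdot b(L\,\cdot)\|_{L^p(B_2)}^p\lesssim\int|w|^p\min(1,|w|/L)^p\,d\vartheta\to0.
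\]
The fields $V=\chi\nabla\ph$ are supported in $B_1$ and bounded in $W^{1,p'}$. Smoothing $V$ on the scale $L^{-1/2}$ therefore changes it by $O(L^{-1/2})$ in $L^{p'}$. Moving the smoothing onto $b$, we get for $L\ge4$
\[
\Big|\int V(y)\cdot b(Ly)\,dy\Big|\lesssim\|b_L(L\,\cdot)\|_{L^p(B_2)}+L^{-1/2}\|b(L\,\cdot)\|_{L^p(B_2)}.
\]
The right side tends to zero in $L^p(\IP)$. Taking the infimum over $\gamma$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Fix $L$ and $\delta$, and put $r=L/\sqrt n$, $\nu=\mu_n\star\ph_r\star\ph_r$ and $\beta=\mu_\infty\star\psi_r$. Decompose $\mu_n=\int\ph_r(\cdot-a)\mu_n\,da$. We transport the piece with index $a$ to $(\mu_n\star\ph_r)(a)\,\ph_r(\cdot-a)$, adding the background $\frac\delta\pi\psi_r(\cdot-a)$ to both sides if $a\in\ID$. Since $W_p^p$ is subadditive, rescaling each piece gives
\begin{equation}\label{eq:glue}
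n^{p/2}W_p(\mu_n+\delta\beta,\nu+\delta\beta)^p\le\int J(\xi_{n,a})\,d\mu_\infty(a)+(2L)^p(\mu_n\star\ph_r)(\ID^c).
\end{equation}
For $a\sim\mu_\infty$, the variable $\xi_{n,a}(\ph_L)$ has mean $\IE(\mu_n\star\ph_r)(\ID)\le1$. By \eqref{eq:U} it converges in law to $\xi(\ph_L)$, which has mean $1$. So the means converge to $1$ by Fatou's lemma, and these variables are uniformly integrable. It follows that the expectation of the right side of \eqref{eq:glue} tends to $\IE J(\xi)$.

Now apply the triangle inequality along $(1+\delta)\mu_n$, $\mu_n+\delta\beta$, $\nu+\delta\beta$, $(1+\delta)\mu_\infty$. This gives
\[
(1-\delta^{1/p})W_p(\mu_n,\mu_\infty)\le W_p(\mu_n+\delta\beta,\nu+\delta\beta)+W_p(\nu,\mu_\infty)+2W_p(\beta,\mu_\infty).
\]
We bound the last two terms by Corollary \ref{cor:smooth} and Proposition \ref{prop:main}, with an even exponent $2q\ge p$. Thus
\[
(1-\delta^{1/p})\limsup_{n\to\infty}(\IE Z_n)^{1/p}\le(\IE J(\xi))^{1/p}+CL^{-1/(8q)}.
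\]
Let $L\to\infty$ using Lemma \ref{lem:local}, and then $\delta\to0$. We obtain $\limsup_n\IE Z_n\le\cc_p^p$.

By Lemma \ref{lem:lower}, $\IE(\cc_p^p-Z_n)_+\to0$. The two bounds together give $Z_n\to\cc_p^p$ in $L^1$, and Theorem \ref{thm:rate} extends the convergence to all moments. Finally $\cc_p\ge1/3$ by the lower bound \cite[Lemma 5]{J}.
\end{proof}

\end{document}
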